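\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsbsy,amsthm}
\renewcommand{\a}{\alpha}
\renewcommand{\o}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Functions of perturbed tuples of operators: sharp dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Abstract.} Let $A$ and $B$ be $n$-tuples of commuting self-adjoint operators, let $|A-B|=(\sum_j(A_j-B_j)^2)^{1/2}$, and let $f$ be a H\"older function of order $\a\in(0,1]$ on $\R^n$ with seminorm $1$. We prove that for $2\le p\le\infty$ the best constant in the inequality $\|f(A)-f(B)\|_{\bS_{p/\a}}\le C\|\,|A-B|\,\|_{\bS_p}^\a$ equals $\min\{p,\,n/(1-\a)\}^\a$ up to absolute factors. Thus the operator H\"older constant has order $n^\a/(1-\a)$, while for finite $p$ the H\"older and Lipschitz estimates hold with constants independent of $n$. Estimates independent of $n$ are also obtained for $1<p<2$ and, in weak form, for $p=1$.

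\medskip

{\bf R\'esum\'e.} Pour les fonctions h\"old\'eriennes d'ordre $\a$ de $n$ op\'erateurs auto-adjoints qui commutent, et pour les perturbations de classe $\bS_p$, $2\le p\le\infty$, la meilleure constante dans l'in\'egalit\'e de H\"older op\'eratorielle est de l'ordre de $\min\{p,\,n/(1-\a)\}^\a$. Pour $1<p<\infty$ elle reste born\'ee quand $n\to\infty$.
\par}

\section{\bf Introduction}

Farforovskaya \cite{F} showed that a Lipschitz condition on $f$ does not give a Lipschitz estimate for $\|f(A)-f(B)\|$, where $A$ and $B$ are self-adjoint operators. Aleksandrov and Peller \cite{AP1}, \cite{AP2} discovered that H\"older conditions behave better. Put
$$
[f]_\a=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\a},\qquad0<\a\le1.
$$
Their theorem says that for $\a<1$,
\begin{equation}\label{AP}
\|f(A)-f(B)\|\le\frac c{1-\a}\,[f]_\a\|A-B\|^\a .
\end{equation}
They also proved that $f(A)-f(B)\in\bS_{p/\a}$ if $A-B\in\bS_p$ and $p>1$, with a weak type substitute for $p=1$, see \cite{AP1}, \cite{AP3}.

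These results were extended to normal operators in \cite{APPS}, and to $n$-tuples of commuting self-adjoint operators by Nazarov and Peller \cite{NP}. The case $\a=1$ has a parallel history. Potapov and Sukochev \cite{PS} proved the Lipschitz estimate in $\bS_p$ for $1<p<\infty$. The order $p^2/(p-1)$ of its constant was found in \cite{CMPS}, and the weak type estimate was obtained in \cite{CPSZ}. The versions for $n$-tuples are in \cite{KPSS} and \cite{CSZ}. In all these theorems on $n$-tuples the constants are allowed to depend on $n$. As far as we know, it has not been determined how they depend on $n$, or whether they have to.

We answer this question. The norm on $\R^n$ is Euclidean, and for a tuple $K$ of bounded self-adjoint operators we put
$$
|K|=\Big(\sum_jK_j^2\Big)^{1/2},\qquad\|K\|_p=\big\|\,|K|\,\big\|_{\bS_p}.
$$
The $\bS_\infty$ norm is understood as the operator norm. Let $C(n,p,\a)$ be the best constant in
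\begin{equation}\label{def}
\|f(A)-f(B)\|_{\bS_{p/\a}}\le C(n,p,\a)\,[f]_\a\|A-B\|_p^\a,
\end{equation}
where $A$ and $B$ are $n$-tuples of commuting self-adjoint operators. The main result is the following.

\medskip

{\it There is an absolute constant $c$ such that for all $n\ge1$, $0<\a\le1$ and $2\le p\le\infty$,}
\begin{equation}\label{main}
\frac1c\,\min\Big\{p,\frac n{1-\a}\Big\}^\a\le C(n,p,\a)\le c\,\min\Big\{p,\frac n{1-\a}\Big\}^\a .
\end{equation}

\medskip

For $p=\infty$ this is the sharp form of \eqref{AP} in $n$ variables: the constant has order $n^\a/(1-\a)$. For $p<\infty$ the number of variables can be removed altogether. In fact,
\begin{equation}\label{free}
C(n,p,\a)\le c\Big(\frac{p^2}{p-1}\Big)^\a,\qquad1<p<\infty,
\end{equation}
and the weak type estimate for $p=1$ holds with an absolute constant. For $\a=1$ the order in \eqref{free} is optimal for all $p$ by \cite{CMPS}. We do not determine the order of $C(n,p,\a)$ when $p\to1$ and $\a\to1$ simultaneously.

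In \S\,2 we obtain the bound that depends on $n$ by averaging with a positive kernel, of the kind used by Yudin \cite{Y} in the multidimensional Jackson theorem. The proof of \eqref{free} in \S\S\,3 and 4 rests on an obstacle problem for tuples of matrices. The idea of replacing the Calder\'on--Zygmund decomposition by an obstacle problem comes from the work of Ouyang, Spector and Stockdale \cite{OSS} on Riesz transforms on $\R^n$, and the underlying $L^1$ estimate goes back to Brezis and Strauss \cite{BS}. For $p$ near $2$ we also use Pisier's Gaussian representation of Riesz transforms \cite{Pi}; see \cite{JMP} for its noncommutative development. Lower estimates are given in \S\,5. The closest earlier lower estimate that we know of is in \cite{AP4}, where a bounded Lipschitz function of one variable is shown to have operator modulus of continuity of order at least $\delta\sqrt{\log(2/\delta)}$.

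The operators $A_j$ and $B_j$ may be unbounded. Commutativity refers to their spectral measures, and we always assume that $A_j$ is the sum of $B_j$ and a bounded operator. Singular values $s_1\ge s_2\ge\cdots$ are numbered from $1$. The letter $c$ denotes absolute constants.

\section{\bf Norm estimates for commuting self-adjoint operators}

It is convenient to work with commutators. For a commuting $n$-tuple $A$, a bounded continuous function $f$ and a bounded operator $Z$, put
$$
\tau_\xi Z=e^{\ii\xi\cdot A}Ze^{-\ii\xi\cdot A}\quad(\xi\in\R^n),\qquad\partial_fZ=\ii[f(A),Z].
$$
If $X$ is a bounded self-adjoint operator and $K$ is an $n$-tuple of such operators, we write $\nabla X=K$ when
\begin{equation}\label{grad}
\tau_\xi X-X=\int_0^1\tau_{t\xi}(\xi\cdot K)\,dt,\qquad\xi\in\R^n.
\end{equation}
Integrals of operators are understood in the weak sense. For bounded $A$, \eqref{grad} means that $K_j=\ii[A_j,X]$.

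Differences are a special case. Given $A$ and $B$, consider the tuple $A\oplus B$ and the operator $X=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. The intersection of the domains of the $A_j$ is a core for both $\xi\cdot A$ and $\xi\cdot B$, so these operators differ by $\xi\cdot(A-B)$. Duhamel's formula gives $\nabla X=K$, where
\begin{equation}\label{dbl}
K_j=\ii\begin{pmatrix}0&A_j-B_j\\B_j-A_j&0\end{pmatrix},\qquad
\partial_fX=\ii\begin{pmatrix}0&f(A)-f(B)\\f(B)-f(A)&0\end{pmatrix}.
\end{equation}
The singular values of $|K|$ and $\partial_fX$ are those of $|A-B|$ and $f(A)-f(B)$, each repeated twice.

It suffices to estimate differences for bounded $f$. Indeed, let $f_N$ be the composition of $f$ with the nearest point projection onto the disk $\{|z|\le N\}$. This does not increase the modulus of continuity. If the operators $f_N(A)-f_N(B)$ are uniformly bounded, then testing on the domains of $f(B)$ and $f(A)$ shows that they converge weakly to an operator $Y$ with $f(A)=f(B)+Y$. Singular values are lower semicontinuous under weak convergence, so all our estimates pass to $Y$.

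We use the norms
\begin{equation}\label{KF}
\|Z\|_{(k)}=\frac1k\sum_{i=1}^ks_i(Z)=\inf\Big\{\frac1k\|Z'\|_{\bS_1}+\|Z''\|:\ Z=Z'+Z''\Big\}.
\end{equation}
For a modulus of continuity $\o$, let $\o^*(x)=x\int_x^\infty\o(t)t^{-2}\,dt$.

\begin{thm}\label{norm}
Let $f$ be a bounded function on $\R^n$ with $|f(x)-f(y)|\le\o(|x-y|)$. Let $X$ be a self-adjoint contraction with $\nabla X=K$. If $\delta>0$ and $\|\,|K|\,\|_{(k)}\le\delta$, then
$$
\|\partial_fX\|_{(k)}\le18\,\o^*(n\delta).
$$
\end{thm}

\begin{proof}
For $R>0$, let $\f_R$ be the multiple of $\prod_j\cos\big(\pi\sqrt n\,x_j/(2R)\big)$ on the cube $\max_j|x_j|\le R/\sqrt n$, extended by zero, that has norm $1$ in $L^2(\R^n)$. It is supported in the ball of radius $R$, and $\|\nabla\f_R\|_{L^2}=\pi n/(2R)$. Put
\begin{equation}\label{Phi}
\Phi_RZ=\int_{\R^n}\f_R(A-z)\,Z\,\f_R(A-z)\,dz=\int_{\R^n}\tau_\xi Z\,|\widehat\f_R(\xi)|^2d\xi .
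\end{equation}
The second equality is Plancherel's theorem for the vector functions $z\mapsto\f_R(A-z)v$, the Fourier transform being unitary. It shows that the maps $\Phi_R$ commute with each other.

Since $(\xi\cdot K)^2\le|\xi|^2|K|^2$, \eqref{grad} gives $\|\tau_\xi X-X\|_{(k)}\le|\xi|\delta$. Hence
\begin{equation}\label{jack}
\|X-\Phi_RX\|_{(k)}\le\delta\int|\xi|\,|\widehat\f_R(\xi)|^2d\xi\le\frac{\pi n\delta}{2R}.
\end{equation}
Next, put $\psi_z(x)=(f(x)-f(z))\f_R(x-z)$. Then $\int|\psi_z(x)|^2dz\le\o(R)^2$ for every $x$, and
$$
[f(A),\Phi_RZ]=\int\psi_z(A)Z\f_R(A-z)\,dz-\int\f_R(A-z)Z\psi_z(A)\,dz .
$$
By the Cauchy--Schwarz inequality, each integral defines a map of norm at most $\o(R)$, both on the bounded operators and on $\bS_1$ (for $\bS_1$, test on operators of rank one). By \eqref{KF},
\begin{equation}\label{loc}
\|\partial_f\Phi_RZ\|_{(k)}\le2\o(R)\|Z\|_{(k)}.
\end{equation}
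Let $R_l=2^ln\delta$. We expand $X=\Phi_{R_0}X+\sum_{l\ge0}(\Phi_{R_{l+1}}-\Phi_{R_l})X$ and use the identity
$$
\Phi_{2R}-\Phi_R=\Phi_{2R}(I-\Phi_R)-\Phi_R(I-\Phi_{2R}).
$$
Now \eqref{jack}, \eqref{loc} and the inequality $\o(2R)\le2\o(R)$ yield
\[
\|\partial_fX\|_{(k)}\le2\o(R_0)+\frac{5\pi}2\sum_{l\ge0}2^{-l}\o(R_l)\le(2+5\pi)\,\o^*(R_0).\qedhere
\]
\end{proof}

\begin{cor}\label{cnorm}
If $|f(x)-f(y)|\le\o(|x-y|)$ on $\R^n$ and $\|A-B\|_\infty\le\delta$, then
$\|f(A)-f(B)\|\le18\,\o^*(n\delta)$. Moreover, for $0<\a<1$ and $2\le p\le\infty$,
$$
C(n,p,\a)\le\frac{36\,n^\a}{1-\a}.
$$
\end{cor}

\begin{proof}
Apply Theorem \ref{norm} to \eqref{dbl}. The case $k=1$ is the first assertion. For $\o(t)=t^\a$ we get $s_k(\partial_fX)\le18(1-\a)^{-1}\big(n\|\,|K|\,\|_{(k)}\big)^\a$. By Hardy's inequality, the sequence $\{\|\,|K|\,\|_{(k)}\}_k$ has $\ell^p$ norm at most $2\|K\|_p$.
\end{proof}

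\section{\bf Estimates of singular values for matrices}

In this section the Hilbert space is finite-dimensional. We choose an orthonormal basis of joint eigenvectors of $A$, with eigenvalues $x_a\in\R^n$. Put $\partial_jZ=\ii[A_j,Z]$, fix $\e>0$, and let $\cL=\e-\sum_j\partial_j^2$. Thus $\cL$ multiplies the entry $(a,b)$ of a matrix by $\e+|x_a-x_b|^2$.

Tuples of Hermitian matrices of a given length form a real Hilbert space with inner product $\langle U,V\rangle=\sum_j\tr U_jV_j$ and norm $\|\cdot\|_2$. The maps $\cL$ and $\tau_\xi$ act on it componentwise. The functional $\|U\|_1$ is the trace norm of the column formed by the $U_j$, so it is a norm, and it is invariant under $\tau_\xi$. We say that $U$ is {\it supported} by a projection $Q$ if $U_j=QU_jQ$ for all $j$. For every projection $Q$,
\begin{equation}\label{corner}
\|U-Q^\perp UQ^\perp\|_2^2\le2\tr\big(Q|U|^2\big).
\end{equation}

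\begin{lem}\label{obst}
Let $\Lambda$ be either $\cL$ or $\cL^{1/2}$, let $K$ be a tuple of Hermitian matrices of any length, and let $\la>0$. Then $K=M+\Lambda U$, where $M$ and $U$ are tuples of Hermitian matrices, $\|M\|_2^2\le\la\|K\|_1$, and $U$ is supported by a projection of rank at most $2\|K\|_1/\la$.
\end{lem}

\begin{proof}
Since $\Lambda$ is positive definite, the convex function
$$
V\mapsto\tfrac12\langle\Lambda V,V\rangle-\langle K,V\rangle+\la\|V\|_1
$$
attains its minimum at some $U$. Put $M=K-\Lambda U$. Then $M/\la$ is a subgradient of $\|\cdot\|_1$ at $U$. Recall that $S$ is such a subgradient if and only if $\langle S,V\rangle\le\|V\|_1$ for all $V$, with equality for $V=U$.

For $t>0$, the map $e^{-t\Lambda}$ is the integral of $\tau_\xi$ against a positive measure of mass at most $1$. For $\cL$ the measure is Gaussian, and for $\cL^{1/2}$ this follows by subordination. So for every subgradient $S$,
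$$
\langle S,e^{-t\Lambda}U\rangle\le\|e^{-t\Lambda}U\|_1\le\|U\|_1=\langle S,U\rangle .
$$
Differentiating at $t=0$, we get $\langle S,\Lambda U\rangle\ge0$, that is,
\begin{equation}\label{sub}
\langle S,M\rangle\le\langle S,K\rangle\le\|K\|_1 .
\end{equation}
The choice $S=M/\la$ gives the estimate of $M$.

Let $Q$ be the projection onto the range of $|U|$. Then $U_j=U_jQ$, and since $U_j$ is Hermitian, $U$ is supported by $Q$. Put
$$
S_j=\tfrac12\big(U_j|U|^{-1}+|U|^{-1}U_j\big),
$$
the inverse being taken on the range of $Q$. The column formed by the $U_j|U|^{-1}$ is a partial isometry and $\langle S,U\rangle=\tr|U|$, so $S$ is a subgradient. On the subspace of tuples supported by $Q$, the norm $\|\cdot\|_1$ is differentiable at $U$ with gradient $S$. Hence $M/\la$ and $S$ define the same functional on this subspace, which contains $S$. Therefore
$$
\frac{\langle S,M\rangle}\la=\|S\|_2^2=\frac12\sum_j\Big(\tr\big(|U|^{-2}U_j^2\big)+\big\||U|^{-1/2}U_j|U|^{-1/2}\big\|_{\bS_2}^2\Big)\ge\frac12\rank Q .
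$$
It remains to apply \eqref{sub}.
\end{proof}

For a real function $f$ with $[f]_1\le1$ and an $n$-tuple $K$ of Hermitian matrices, we define the Hermitian matrix
\begin{equation}\label{T}
TK=-\partial_f\cL^{-1}\sum_j\partial_jK_j,\qquad
(TK)_{ab}=\sum_j\frac{(f(x_a)-f(x_b))(x_a-x_b)_j}{\e+|x_a-x_b|^2}\,(K_j)_{ab}.
\end{equation}
By the Cauchy--Schwarz inequality, $\|TK\|_{\bS_2}\le\|K\|_2$. Let $\beta_k(K)$ be the supremum of $s_k(TK)$ over all such $f$, all $\e>0$ and all commuting tuples $A$. In this supremum we also allow $K$ to be enlarged by a zero direct summand.

\begin{thm}\label{maj}
We have $\beta_k(K)\le9\|K\|_1/k$ for all $k$, and
$$
\Big(\sum_k\beta_k(K)^p\Big)^{1/p}\le c\,\frac{p^2}{p-1}\,\|K\|_p,\qquad1<p<\infty .
$$
\end{thm}

Two classical results are needed for $p$ near $2$. By Matsaev's theorem on triangular truncation (see \cite{GK}), if $1<q<\infty$ and $\la_a$, $\mu_b$ are real numbers, then entrywise multiplication by $\sgn(\la_a-\mu_b)$ is bounded on $\bS_q$ by a constant that depends only on $q$. By the noncommutative Khintchine inequality \cite{LP}, if the $\gamma_j$ are independent standard Gaussian variables and the $K_j$ are Hermitian, then
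\begin{equation}\label{Kh}
\E\Big\|\sum_j\gamma_jK_j\Big\|_{\bS_p}^p\le c\,\|K\|_p^p,\qquad1\le p\le3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{maj}]
Let $\cN(\la,Y)$ be the number of singular values of $Y$ that exceed $\la$. If $\cN(2\la,TK)\le\nu(\la)$, where $\nu$ depends only on $K$, then at most $\nu(\la)$ of the numbers $\beta_k(K)$ exceed $2\la$, and so
\begin{equation}\label{lay}
\sum_k\beta_k(K)^p\le2^pp\int_0^\infty\la^{p-1}\nu(\la)\,d\la .
\end{equation}

{\it The weak type estimate.} Lemma \ref{obst} with $\Lambda=\cL$ gives $TK=TM-\partial_fZ$, where $Z=\sum_j\partial_jU_j$. If $Q$ supports $U$, then $Q^\perp ZQ^\perp=0$. Hence $\rank Z\le2\rank Q$, whatever $n$ is, and $\rank\partial_fZ\le4\rank Q$. It follows that
\begin{equation}\label{weak}
\cN(\la,TK)\le\la^{-2}\|M\|_2^2+4\rank Q\le9\|K\|_1/\la .
\end{equation}
This proves the first assertion.

{\it The case $1<p\le3/2$.} Let $s_i=s_i(|K|)$, and let $P$ be the spectral projection of $|K|$ for $(\la,\infty)$. Since $|PKP|^2\le P|K|^2P$, we have $\|PKP\|_1\le\sum_{s_i>\la}s_i$. We apply \eqref{weak} to $PKP$, and the $\bS_2$ estimate together with \eqref{corner} to $K-PKP$. This gives
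$$
\cN(2\la,TK)\le\frac9\la\sum_{s_i>\la}s_i+\frac2{\la^2}\sum_{s_i\le\la}s_i^2 .
$$
By \eqref{lay}, $\sum_k\beta_k(K)^p\le2^pp\big(\frac9{p-1}+\frac2{2-p}\big)\|K\|_p^p$.

{\it The case $3/2\le p\le3$.} The map $\mathcal R=\partial_f\cL^{-1/2}$ is a contraction on $\bS_2$. For a Hermitian matrix $Z$, Lemma \ref{obst} with $\Lambda=\cL^{1/2}$ gives $\mathcal RZ=\mathcal RM+\partial_fU$, whence $\cN(\la,\mathcal RZ)\le5\|Z\|_{\bS_1}/\la$. As in the previous case, $\mathcal R$ has norm at most $c$ on $\bS_{4/3}$; a general matrix is split into two Hermitian parts. Since $\mathcal R^*=-\mathcal R$, the same bound holds on $\bS_4$.

Let $\gamma_0,\dots,\gamma_n$ be independent standard Gaussian variables, let $\gamma=(\gamma_1,\dots,\gamma_n)$, and let $H$ be entrywise multiplication by $\sgn\big(\gamma\cdot(x_a-x_b)+\sqrt\e\,\gamma_0\big)$. For a random matrix $F$ put $\widetilde TF=-\ii\sqrt{\pi/2}\;\mathcal R\,\E(HF)$. By Matsaev's theorem,
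$$
\|\widetilde TF\|_{\bS_q}^q\le c\,\E\|F\|_{\bS_q}^q,\qquad q=4/3,\ 4 .
$$
For $v\in\R^n$ we have
$$
\E\big(\gamma_j\sgn(\gamma\cdot v+\sqrt\e\,\gamma_0)\big)=\sqrt{2/\pi}\;v_j(\e+|v|^2)^{-1/2}.
$$
Therefore $TK=\widetilde TF$ for $F=\gamma\cdot K$. We split $F$ into the part with singular values above $\la$ and the rest, and apply the bounds for $q=4/3$ and $q=4$ respectively. We obtain
$$
\cN(2\la,TK)\le c\,\E\sum_i\min\big\{(s_i(F)/\la)^{4/3},\,(s_i(F)/\la)^4\big\}.
$$
Now \eqref{lay} and \eqref{Kh} give $\sum_k\beta_k(K)^p\le c\|K\|_p^p$.

{\it The case $p\ge3$.} Consider the nonincreasing sequence $\sigma(k)=\big(\frac1k\sum_{i\le k}s_i(|K|)^2\big)^{1/2}$. We claim that
\begin{equation}\label{atoms}
\beta_k(K)\le10\sum_{l\ge0}\sigma(2^lk).
\end{equation}
Choose a Hermitian contraction $Z$ of rank at most $k$ with $\langle TK,Z\rangle=\sum_{i\le k}s_i(TK)$. For $l\ge1$, Lemma \ref{obst} with $\la=2^{-l}$ gives
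$$
Z=M_l+\cL U_l,\qquad\|M_l\|_2^2\le2^{-l}k,\qquad\rank U_l\le2^{l+1}k .
$$
These relations also hold for $l=0$ with $M_0=Z$ and $U_0=0$. Since $M_l\to0$, we have $T^*Z=\sum_{l\ge0}W_l$, where
$$
W_l=T^*(M_l-M_{l+1})=-\big\{\partial_j\partial_f(U_{l+1}-U_l)\big\}_{j=1}^n,\qquad\|W_l\|_2\le2\sqrt{2^{-l}k}.
$$
Let $Q_l$ be the projection onto the range of the Hermitian matrix $\partial_f(U_{l+1}-U_l)$. Then $\rank Q_l\le12\cdot2^lk$ and $Q_l^\perp W_lQ_l^\perp=0$. By \eqref{corner},
$$
\langle K,W_l\rangle=\langle K-Q_l^\perp KQ_l^\perp,W_l\rangle\le\sqrt{24\cdot2^lk}\;\sigma(2^lk)\,\|W_l\|_2\le10\,k\,\sigma(2^lk).
$$
Summing over $l$, we get \eqref{atoms}. By monotonicity and Hardy's inequality,
$$
\|\sigma(2^l\,\cdot\,)\|_{\ell^p}\le2^{-l/p}\|\sigma\|_{\ell^p}\le2^{-l/p}\sqrt3\,\|K\|_p.
$$
It remains to note that $\sum_l2^{-l/p}\le cp$.
\end{proof}

\section{\bf Perturbations of class $\bS_p$}

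We return to operators on an arbitrary Hilbert space.

\begin{thm}\label{Sp}
Let $0<\a\le1$, let $f$ be a function on $\R^n$ with $[f]_\a<\infty$, and let $A$ and $B$ be $n$-tuples of commuting self-adjoint operators. If $1<p<\infty$ and $|A-B|\in\bS_p$, then
$$
\|f(A)-f(B)\|_{\bS_{p/\a}}\le c\Big(\frac{p^2}{p-1}\Big)^\a[f]_\a\|A-B\|_p^\a .
$$
If $|A-B|\in\bS_1$, then
$$
s_k\big(f(A)-f(B)\big)\le c\,k^{-\a}[f]_\a\|A-B\|_1^\a,\qquad k\ge1 .
$$
The constant $c$ does not depend on $n$, $p$ or $\a$.
\end{thm}

\begin{proof}
By the reductions of \S\,2, it suffices to prove the same estimates for $\partial_fX$ in terms of $K$, where $X$ is a self-adjoint contraction, $\nabla X=K$, $|K|$ is compact, and $f$ is bounded. We may also assume that $f$ is real and $[f]_\a\le1$.

Let $P_N$ be the spectral projection of $|K|$ for $(1/N,\infty)$. The finite rank tuples $K^{(N)}=P_NKP_N$ converge to $K$ in norm, and $\|K^{(N)}\|_p\le\|K\|_p$. Put $\beta_k=\liminf_N\beta_k(K^{(N)})$. By Fatou's lemma, this sequence satisfies the estimates of Theorem \ref{maj}. So it is enough to show that
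\begin{equation}\label{goal}
s_k(\partial_fX)\le2\beta_k^\a .
\end{equation}

Suppose first that $\a=1$. Let $\kappa\in W^{1,1}(\R^n)$ be the Bessel kernel, $\int e^{\ii\xi\cdot v}\kappa(\xi)\,d\xi=(\e+|v|^2)^{-1}$. Put
$$
TK=\partial_f\sum_j\int\tau_\xi K_j\,\frac{\partial\kappa}{\partial\xi_j}\,d\xi .
$$
For matrices this agrees with \eqref{T}. In general it depends continuously on $K$ in the operator norm.

Let $h_m:\R^n\to\R^n$ be Borel maps with finitely many values that converge pointwise to the identity. The tuples $h_m(A)$ and $K^{(N)}$ have a common finite-dimensional reducing subspace that contains the range of $P_N$, so \S\,3 applies to them. Bounded continuous functions of $h_m(A)$ converge strongly to the same functions of $A$. Hence the corresponding operators $TK^{(N)}$ converge in $\bS_2$ as $m\to\infty$, and $s_k(TK^{(N)})\le\beta_k(K^{(N)})$ for the tuple $A$ as well. Letting $N\to\infty$, we get $s_k(TK)\le\beta_k$.

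By \eqref{grad}, the bounded function $\xi\mapsto\tau_\xi X$ has the bounded weakly continuous gradient $\tau_\xi K$. Since $\kappa$ is the fundamental solution of $\e-\Delta$, we have
$$
TK=\partial_fX-\partial_fX_\e,\qquad X_\e=\e\int\tau_\xi X\,\kappa(\xi)\,d\xi .
$$
The function $\e\kappa$ is a probability density whose gradient has $L^1$ norm $O(\sqrt\e)$. So $X_\e$ is a self-adjoint contraction with $\|\nabla X_\e\|_\infty\to0$ as $\e\to0$. Theorem \ref{norm} with $\o(t)=\min\{t,2\sup|f|\}$ shows that $\|\partial_fX_\e\|\to0$. Thus $s_k(\partial_fX)\le\beta_k$.

Now let $\a<1$. For $t>0$ put $g(x)=\inf_y\big(f(y)+t^{\a-1}|x-y|\big)$. Then $[g]_1\le t^{\a-1}$ and $0\le f-g\le t^\a$. Hence $s_k(\partial_fX)\le t^{\a-1}\beta_k+t^\a$. Letting $t\downarrow\beta_k$, we obtain \eqref{goal}.
\end{proof}

Since $(1-\a)^{\a-1}\le e^{1/e}$, Theorem \ref{Sp} and Corollary \ref{cnorm} give the upper estimate in \eqref{main}. By passing to real and imaginary parts, one gets the same results for tuples of commuting bounded normal operators, in particular for unitary ones.

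\section{\bf Lower estimates}

The examples below gain a factor of order $n$ on each of $L$ scales.

\begin{thm}\label{low}
There is an absolute constant $C>1$ with the following property. For all positive integers $n$ and $L$, there are $n$-tuples $A$ and $B$ of commuting Hermitian matrices of size at most $C^{nL}$, a number $\delta\ge C^{-L}/n$, and a real function $f$ on $\R^n$ with $|f(x)-f(y)|\le\min\{|x-y|,1\}$, such that
$$
\max_j\|A_j-B_j\|\le\frac\delta{\sqrt n}\qquad\mbox{and}\qquad\|f(A)-f(B)\|\ge\frac{nL\delta}C .
$$
\end{thm}

\begin{proof}
We shall construct a commuting tuple $A$ and a Hermitian matrix $X$ of size at most $c^{nL}$, and a real function $f$ with $|f(x)-f(y)|\le c\min\{|x-y|,1\}$ on the joint spectrum of $A$, such that
\begin{equation}\label{need}
\|[A_j,X]\|\le\frac c{\sqrt n},\qquad\|X\|\le c^Ln,\qquad\|\partial_fX\|\ge\frac{nL}c .
\end{equation}
This is sufficient. Indeed, $f/c$ extends to $\R^n$ by McShane's theorem. Put $t=(2c^Ln)^{-1}$, $\delta=ct$ and $B_j=e^{-\ii tX}A_je^{\ii tX}$. Then $\|A_j-B_j\|\le\delta/\sqrt n$, and
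$$
\|f(B)-f(A)\|=\Big\|\int_0^te^{-\ii sX}(\partial_fX)e^{\ii sX}ds\Big\|\ge t\,(1-t\|X\|)\|\partial_fX\|\ge\frac t2\|\partial_fX\| .
$$
Until the last step we assume that $n\ge n_0$, where $n_0$ is a sufficiently large absolute constant.

\smallskip

{\it Step 1. A group.} We use the standard random construction of a good linear code. Let $G=\mathbb Z_2^d$, where $d=\lfloor n/10\rfloor$. There are distinct nonzero elements $g_1,\dots,g_n\in G$ such that each nontrivial character of $G$ equals $-1$ on at least $n/4$ of them. Indeed, by Hoeffding's inequality, a random choice fails with probability at most $2^de^{-n/8}+n^22^{-d}<1$. The $g_j$ generate $G$, and the unit vectors
$$
v(\chi)=n^{-1/2}\big(\chi(g_1),\dots,\chi(g_n)\big),\qquad\chi\in\widehat G,
$$
are at distance at least $1$ from each other.

Give $G$ the word metric and put $r=n/400$. A ball of radius $4r$ has at most $(100e)^{n/100}<2^d$ points, so there is $g\in G$ with $\dist(0,g)>4r$. Put $\rho(x)=\dist(x,\{0,g\})$ and $r_k=4^{-k}r$. We choose functions $\f_k:G\to[-1,1]$ with Lipschitz constant at most $1/r_k$ as follows. The function $\f_0$ equals $1$ within distance $r$ of $0$, and $-1$ within distance $r$ of $g$. For $k\ge1$, the function $\f_k$ equals $1$ where $\rho\le r_k$, and $0$ where $\rho\ge2r_k$.

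\smallskip

{\it Step 2. A block of $\ell$ scales}, $1\le\ell\le\log_4r$. Let $\cH$ be the space of square summable functions of $x=(x_0,\dots,x_{\ell-1})\in G^\ell$. Let $S_h^{(m)}$ be translation by $h$ in the variable $x_m$. Put
$$
a_j=\frac1{\sqrt n}\sum_{m=0}^{\ell-1}8^{-m}S^{(m)}_{g_j},\qquad b=\sum_{m=0}^{\ell-1}8^{-m}S_g^{(m)},\qquad
F(x)=r\sum_{l=0}^{\ell-1}8^l\prod_{m=l}^{\ell-1}\f_{m-l}(x_m).
$$
We regard $F$ as a multiplication operator. Note that $\|a_j\|\le1$ and $\|F\|\le8^\ell r\le r^{5/2}$. For every $x$,
$$
\sum_m8^{-m}\big|(S^{(m)}_{g_j}F-F)(x)\big|\le\sum_{k=0}^{\ell-1}8^{-k}r\sum_{m\ge k}\big|\f_k(x_m+g_j)-\f_k(x_m)\big|\prod_{i>m}|\f_{k+i-m}(x_i)| .
$$
A term on the right can be nonzero only if $\rho(x_m)>r_k-1\ge2r_{k+1}$ and $\rho(x_i)<2r_{k+1}$ for all $i>m$. For each $k$ this holds for at most one $m$. So the right-hand side is at most $\sum_k8^{-k}4^k\le2$, and the Schur test gives
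\begin{equation}\label{block}
\|[a_j,F]\|\le2/\sqrt n .
\end{equation}

Let $u\in\cH$ be the $\ell$th tensor power of $(\mathbf 1_{\{0\}}+\ii\mathbf 1_{\{g\}})/\sqrt2$. The space of functions supported on $\{0,g\}^\ell$ is invariant under $b$ and $F$. In terms of the Pauli matrices, $b=\sum_m8^{-m}\sigma_1^{(m)}$ and $F=r\sum_m8^m\sigma_3^{(m)}$ on this space, and $\sigma_2^{(m)}u=u$. Also, $F$ does not change when one coordinate of a point of $\{0,g\}^\ell$ is shifted by $g_j$. Hence
\begin{equation}\label{u}
(\ii[b,F]u,u)=2r\ell,\qquad(Fu,u)=0,\qquad[a_j,F]u=0 .
\end{equation}
The vectors $u,a_1u,\dots,a_nu$ have disjoint supports, and $\|a_ku\|\ge n^{-1/2}$. The rank one operators $V_k=\|a_ku\|^{-2}(\,\cdot\,,a_ku)Fu$ therefore satisfy
\begin{equation}\label{V}
V_ku=V_k^*u=0,\qquad V_ka_ju=\delta_{jk}Fu,\qquad\Gamma:=\|F\|+\sum_k\|V_k\|\le n^4/100 .
\end{equation}

\smallskip

{\it Step 3. Joining $M$ blocks.} Let $0<\eta\le n^{-5}$. We number the factors of $\cH^{\otimes M}$ by $t=0,\dots,M-1$ and put $A_j=\sum_t\eta^ta_j^{(t)}$, the superscript now indicating the factor.

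Fix $t$. Let $\cH'$ be the product of the factors after the $t$th one, let $u'\in\cH'$ be the tensor power of $u$, and let $\Pi$ be the projection onto $u'$. For $0\le s\le M-1-t$ consider the operators $a_k'=\sum_{i=1}^s\eta^ia_k^{(t+i)}$ on $\cH'$. They satisfy $(a_k'u',u')=0$. For fixed $j$, define the following operators on $\cH\otimes\cH'$:
$$
X_{t,s}=F\otimes\Pi+\sum_k\big(V_k\otimes a_k'\Pi+V_k^*\otimes\Pi a_k'\big),\qquad
D_{t,s}=[a_j\otimes I+I\otimes a_j',\,X_{t,s}].
$$
By \eqref{V},
\begin{gather*}
X_{t,s}(u\otimes u')=Fu\otimes u',\qquad X_{t,s}(u\otimes a_j'u')=0,\\
X_{t,s}(a_ju\otimes u')=Fa_ju\otimes u'+Fu\otimes a_j'u'.
\end{gather*}
Together with \eqref{u}, this gives $D_{t,s}(u\otimes u')=0$. The terms with $V_k$ were added to obtain this identity, which keeps errors from accumulating over the blocks.

We let $X_{t,s}$ and $D_{t,s}$ act as the identity on the first $t$ factors and put $X=\sum_t\eta^{-t}X_{t,M-1-t}$. Then
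\begin{equation}\label{sum}
[A_j,X]=\sum_tD_{t,0}+\sum_{s\ge1}\ \sum_{t\le M-1-s}(D_{t,s}-D_{t,s-1}).
\end{equation}
Here $\|D_{t,0}\|\le2/\sqrt n$ by \eqref{block}. Passing from $s-1$ to $s$ changes each contraction $a_k'$ by at most $\eta^s$, so $\|D_{t,s}-D_{t,s-1}\|\le12\,\Gamma\eta^s$.

Let $P_t$ be the projection onto $\cH^{\otimes t}\otimes u^{\otimes(M-t)}$, so that $P_0\le\dots\le P_M=I$. We have seen that $D_{t,s}P_t=0$. Also $D_{t,s}=D_{t,s}P_{t+s+1}$, because every term of $D_{t,s}$ contains $\Pi$, and the $a_k'$ act trivially beyond the factor $t+s$. Being skew-Hermitian, $D_{t,s}$ is supported by $P_{t+s+1}-P_t$. These projections are mutually orthogonal when $t$ runs over a residue class modulo $s+1$. Hence \eqref{sum} gives
\begin{equation}\label{AX}
\|[A_j,X]\|\le\frac2{\sqrt n}+12\,\Gamma\sum_{s\ge1}(s+1)\eta^s\le\frac3{\sqrt n}.
\end{equation}
Since $\|X_{t,s}\|\le\|F\|+1$, we also have $\|X\|\le n\,8^\ell\eta^{1-M}$.

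\smallskip

{\it Step 4. The function.} The joint eigenvalues of $A$ are the points
$$
z=\sum_{t,m}\eta^t8^{-m}v(\chi_{t,m}),\quad\chi_{t,m}\in\widehat G,\qquad\mbox{and we put}\qquad f(z)=\sum_{t,m}\eta^t8^{-m}\chi_{t,m}(g).
$$
In the lexicographic order, each weight $\eta^t8^{-m}$ is at most $1/8$ of the preceding one. If two families of characters first differ at the weight $w$, then $|z-z'|\ge5w/7$ and $|f(z)-f(z')|\le16w/7$. So $f$ is well defined and $|f(z)-f(z')|\le4\min\{|z-z'|,1\}$.

Clearly, $f(A)=\sum_t\eta^tb^{(t)}$. We evaluate the quadratic form of $\partial_fX$ at $u^{\otimes M}$. The operator $b^{(t')}$ commutes with $X_{t,s}$ for $t'<t$. For $t'>t$ the contribution vanishes because $(Fu,u)=(V_ku,u)=0$. For $t'=t$ the terms with $V_k$ vanish because $(a_k'u',u')=0$. By \eqref{u},
$$
\|\partial_fX\|\ge2r\ell M=n\ell M/200 .
$$
Now take $\ell=\min\{L,\lfloor\log_4r\rfloor\}$, $M=\lfloor L/\ell\rfloor$ and $\eta=n^{-5}$. Then $L/2\le\ell M\le L$, and the matrices have size at most $2^{nL}$. If $M>1$, then $n\le400\cdot4^{\ell+1}$. So $\|X\|\le c^Ln$ in all cases, and \eqref{need} holds.

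\smallskip

{\it Step 5. The case $n<n_0$.} We perform the construction in dimension $n_0$ with $\ell=1$ and $M=L$. Fix a unit vector $\xi$ for which the numbers $\xi\cdot v(\chi)$ are distinct, and let $\theta$ be the least distance between them. Take $\eta=\min\{n_0^{-5},\theta/8\}$. As in Step 4, $f(z)$ is a Lipschitz function of $\xi\cdot z$ with an absolute constant. By \eqref{AX}, $\|[\xi\cdot A,X]\|\le3$. Thus \eqref{need} holds for the $n$-tuple $(\xi\cdot A,0,\dots,0)$.
\end{proof}

\begin{thm}\label{final}
Inequalities \eqref{main} hold for all $n\ge1$, $0<\a\le1$ and $2\le p\le\infty$.
\end{thm}

\begin{proof}
Only the lower estimate remains. In Theorem \ref{low} we have $[f]_\a\le1$ and $\|A-B\|_p\le C^{nL/p}\delta$. If $nL\le p$ and $L(1-\a)\le1$, it follows that
\begin{equation}\label{ratio}
C(n,p,\a)\ge C^{-2}nL\,\delta^{1-\a}\ge C^{-3}n^\a L\ge C^{-3}(nL)^\a .
\end{equation}
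Let $\mu=\min\{p,n/(1-\a)\}$. If $\mu=\infty$, we let $L\to\infty$. If $n\le\mu<\infty$, we take $L=\lfloor\mu/n\rfloor$. If $\mu<n$, then $\mu=p$. In this case we apply \eqref{ratio} in dimension $\lfloor p\rfloor$ with $L=1$ and complete the tuples by zeros.
\end{proof}

Nazarov and Peller measure the perturbation by $\max_j\|A_j-B_j\|$. The order of the constant in their inequality can now be read off as well.

\begin{cor}
For $0<\a<1$, the best constant $C_{n,\a}$ in the inequality
$$
\|f(A)-f(B)\|\le C_{n,\a}\,[f]_\a\max_j\|A_j-B_j\|^\a
$$
equals $n^{3\a/2}/(1-\a)$ up to absolute factors.
\end{cor}

\begin{proof}
The upper estimate follows from Corollary \ref{cnorm}, since $\|A-B\|_\infty\le\sqrt n\max_j\|A_j-B_j\|$. The lower estimate follows from Theorem \ref{low} with $L=\lfloor1/(1-\a)\rfloor$.
\end{proof}

\end{document}
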